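\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype,enumitem}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\Spin}{Spin}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Vol}{Vol}\DeclareMathOperator{\Span}{span}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
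\newcommand{\HH}{\mathbb H}\newcommand{\OO}{\mathbb O}
\newcommand{\F}{\mathbb F}\newcommand{\Qrat}{\mathbb Q}
\newcommand{\gfr}{\mathfrak g}\newcommand{\kfr}{\mathfrak k}
\newcommand{\lfr}{\mathfrak l}\newcommand{\mfr}{\mathfrak m}
\newcommand{\tfr}{\mathfrak t}\newcommand{\su}{\mathfrak{su}}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Almost positive curvature on Wallach quotients]{A short proof of almost positive curvature\\ on finite quotients of Wallach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C30}
\keywords{Almost positive curvature, quasipositive curvature, Wallach spaces, Cheeger deformation, Jordan frames}

\begin{document}
\begin{abstract}
Gao and Liu proved that the quotients of the Wallach flag manifolds by $C_3$ and $S_3$ are quasipositively curved in dimensions $6$, $12$, and $24$, and almost positively curved in dimensions $12$ and $24$, although none of them can be positively curved. We give a short proof, for the same metrics, that treats the complex, quaternionic, and octonionic flags together. An eigenvalue argument for $3\times3$ matrices shows that every flat plane at a generic point comes from a copy of $\su(3)$. Two more deformations then confine the points with a flat plane to the zeros of one explicit polynomial. No classification of commuting planes and no parameter count is needed. We also recover the exact Hausdorff dimensions of the zero loci, and show that three deformations suffice on $F_4$ in place of seven.
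\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $g$ be a metric of nonnegative sectional curvature on a closed manifold $M$. Its \emph{zero-point locus} $\ZZ(g)$ is the closed set of points at which some tangent two-plane has curvature zero. One calls $g$ \emph{quasipositively curved} when $\ZZ(g)\ne M$, and \emph{almost positively curved} when $\ZZ(g)$ is nowhere dense.

\subsection{Background and the flag quotients}
Early examples of these two conditions are due to Gromoll and Meyer~\cite{GromollMeyer} and to Petersen and Wilhelm~\cite{PetersenWilhelm}. Wilking~\cite{Wilking} found almost positively curved manifolds of odd dimension on which Synge's theorem forbids positive curvature. Gao and Liu~\cite{GaoLiu} recently obtained even-dimensional examples with the same property. A later preprint of Liu and Qian~\cite{LiuQian} gives another one, $L(5,2)\times S^3$, by a perturbative method. The subject of this paper is the theorem of Gao and Liu, for which theirs is the only proof known to us.

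Let $\F=\C,\HH,\OO$ have real dimension $d$, and let $G\supset L\supset K$ be as follows:
\[
\begin{array}{c|c|c|c}
 d&G&L&K\\ \hline
 2&\SU(3)&S(\UU(2)\times\UU(1))&T^2\\
 4&\Sp(3)&\Sp(2)\times\Sp(1)&\Sp(1)^3\\
 8&F_4&\Spin(9)&\Spin(8).
\end{array}
\]
The Wallach space $W_d=G/K$ has dimension $3d$ and admits positive curvature~\cite{Wallach}. We regard its points as \emph{frames} $x=(p_1,p_2,p_3)$, that is, ordered triples of mutually orthogonal trace-one idempotents in the Jordan algebra $J=\Herm_3(\F)$. Reordering a frame is a free action of $S_3$, with quotients
\[
 X_d=W_d/C_3=G/(K\rtimes C_3),\qquad Y_d=W_d/S_3=G/(K\rtimes S_3).
\]

\subsection{Main results}
Our purpose is a simpler proof of the following theorem.

\begin{maintheorem}[Gao--Liu~\cite{GaoLiu}]\label{thm:A}
The manifolds $X_d$ and $Y_d$ carry explicit metrics of quasipositive curvature for $d=2,4,8$, and of almost positive curvature for $d=4,8$. No metric on any of them has positive sectional curvature. Their fundamental groups are $C_3$ and $S_3$, respectively, and $X_d$ is the orientation double cover of $Y_d$. The rational cohomology of $X_d$ is that of $S^{3d}$, and the rational cohomology of $Y_d$ is that of a point.
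\end{maintheorem}

The metrics are iterated Cheeger deformations~\cite{Cheeger} of a bi-invariant metric $Q$ on $G$. Given a chain $L=L_1\supset\cdots\supset L_m$ of closed connected subgroups, let $P_j$ be the $Q$-orthogonal projection of $\gfr$ onto $\lfr_j$, and set
\begin{equation}\label{eq:metric}
 \Phi^{-1}=I+s_1P_1+\cdots+s_mP_m,\qquad s_j>0.
\end{equation}
The right-invariant metric $Q(\Phi\,\cdot,\cdot)$ on $G$ descends to $W_d$, $X_d$, and $Y_d$. For $m=1$ we call the result a \emph{one-step metric}. For $d=4,8$ we also consider chains beginning with
\begin{equation}\label{eq:chain}
 L\supset K\supset N,\qquad
 N=\begin{cases}\Delta\Sp(1),&d=4,\\ \Spin(7),&d=8.\end{cases}
\end{equation}
Here $\Spin(7)$ is the stabilizer in $K$ of a nonzero matrix $\xi\in J$ supported in positions $(1,2)$ and $(2,1)$. Finally, put
\[
 r_\nu(x)=(p_\nu)_{33},\qquad \Psi=r_1^2+r_2^2+r_3^2 .
\]
The $r_\nu$ are nonnegative with sum one, and $\Psi$ is $S_3$-invariant.

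\begin{maintheorem}\label{thm:B}
The following hold on $W_d$, $X_d$, and $Y_d$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $d=2,4,8$, a one-step metric has zero-point locus $\{\Psi\le\frac12\}$, a proper subset with nonempty interior.
\item For $d=4,8$, the metric $g$ of any chain beginning with \eqref{eq:chain} satisfies
\[
 \{\Psi=\tfrac12\}\subset\ZZ(g)\subset\{\Psi\le\tfrac12\},\qquad
 \dim_{\mathrm H}\ZZ(g)=3d-1,\qquad \Vol\ZZ(g)=0 .
\]
\end{enumerate}
These loci do not depend on the strengths $s_j$.
\end{maintheorem}

Gao and Liu proved (i). They proved (ii) for the chain \eqref{eq:chain} when $d=4$, and for the seven-term chain $\Spin(9)\supset\Spin(8)\supset\cdots\supset\Spin(3)$ when $d=8$. Theorem~\ref{thm:B} includes both metrics and shows that the last four spin groups may be dropped.

\subsection{Proof strategy and scope}
The proof in \cite{GaoLiu} classifies all horizontal commuting planes, once for the matrix groups and once for $F_4$ by triality. It then parametrizes the planes that survive the deformations and bounds the dimension of each family. This takes normal forms, a rank estimate, and a count of redundant phases for $\Sp(3)$. For $F_4$ it takes a torus normalizer, the singular set of that torus in the Cayley plane, and a recursion over flags in $\R^9$.

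We avoid these steps by normalizing the point instead of the plane. In coordinates adapted to the frame $x$, the idempotent fixed by $L$ is a real matrix. At a generic point, a horizontal vector annihilating it has its entries in one complex subfield of $\F$. From then on nonassociativity plays no role, and a double eigenvalue forces the whole flat plane to be complex (Lemma~\ref{lem:complex}). Its projection to $\lfr$ is therefore conjugate to the diagonal subalgebra of $\su(3)$. Surviving the deformations along $K$ and $N$ is then a linear dependence among matrix entries of $x$, so an explicit polynomial vanishes at $x$ (Theorem~\ref{thm:polynomial}). It only remains to see that this polynomial is not zero.

Several ingredients are not ours. From \cite{GaoLiu} we take the metrics, the flat-plane criterion, the function $\Psi$ and its link with Heron's formula, the flat planes over $\{\Psi\le\frac12\}$, and the weight formula \eqref{eq:weights}. Lemma~\ref{lem:rankone} is a standard device, going back to Eschenburg~\cite{Eschenburg}. Trapping $\ZZ(g)$ in the zeros of an analytic function is the usual route to almost positivity~\cite{Wilking,EschenburgKerin,DeVitoNance}. No result of \cite{GaoLiu} is assumed. That paper also lists every individual flat plane and proves rigidity results in dimension six; we neither use nor reprove those.

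\section{Preliminaries: frames, nested deformations, and rank-one pairs}

\subsection{Matrix facts used throughout}\label{sec:matrix}
Give $J$ the inner product $\ip AB=\Real\tr(AB)$ and $\F$ the inner product $\ip yz=\Real(y\bar z)$. Let $o=(E_1,E_2,E_3)$ be the frame of diagonal matrix units. The following facts are elementary for $\C$ and $\HH$ and classical for $\OO$; see \cite[Sections 3.4 and 4.2]{Baez}, \cite[Chapter 14]{Harvey}, and \cite[Section 3]{BettiolMendes}.
\begin{enumerate}[label=\textup{(F\arabic*)},itemsep=3pt]
\item $G$ acts on $J$ by orthogonal automorphisms, and transitively on frames. The stabilizers of $o$ and $E_3$ are $K$ and $L$.
\item Each $k\in K$ fixes diagonal entries and acts on the $(a,b)$ entry, $a\ne b$, by an orthogonal map $k_{ab}$ of $\F$. For any two of the positions $(1,2)$, $(1,3)$, $(2,3)$, the resulting action of $K$ on $S^{d-1}\times S^{d-1}$ is transitive.
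\item A traceless skew-Hermitian matrix $U$ defines an element of $\gfr$, acting on $J$ by $A\mapsto UA-AU$. Let $\mfr_{ab}$ consist of those $U$ supported in positions $(a,b)$ and $(b,a)$. Then, orthogonally,
\[
 \gfr=\kfr\oplus\mfr_{12}\oplus\mfr_{13}\oplus\mfr_{23},\qquad \lfr=\kfr\oplus\mfr_{12}.
\]
Thus $\kfr^\perp$ is the space of skew-Hermitian matrices with zero diagonal.
\end{enumerate}

Any imaginary unit $i\in\F$ spans with $1$ a \emph{complex subfield}, which we denote by $\C$ once $i$ is chosen. By Artin's theorem, a triple product with two factors in $\C$ is associative. The complement $\C^\perp$ is a left $\C$-vector space, and $yz=\bar zy$ for $y\in\C^\perp$, $z\in\C$. Hence (F3) embeds the Lie algebra $\su(3)$ over this subfield in $\gfr$. The corresponding homomorphism $\SU(3)\to G$ acts on $\Herm_3(\C)$ and on $\su(3)$ by ordinary conjugation. The signed permutation matrices in $\SU(3)$ normalize $K$, and right translation by them reorders frames.

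Let $\tfr\subset\kfr$ be the diagonal subalgebra of $\su(3)$. The element $i\diag(\lambda_1,\lambda_2,\lambda_3)\in\tfr$ acts on the $(1,2)$ entry of a matrix in $J$ by
\begin{equation}\label{eq:weights}
 z'+z''\longmapsto i(\lambda_1-\lambda_2)z'+i(\lambda_1+\lambda_2)z''
 \qquad(z'\in\C,\ z''\in\C^\perp).
\end{equation}
Both coefficients vanish only for the zero element of $\tfr$. Therefore
\begin{equation}\label{eq:dichotomy}
 \text{if a nonzero element of $\tfr$ annihilates $A\in J$, then $A_{12}\in\C$ or $A_{12}\in\C^\perp$.}
\end{equation}

\begin{lemma}[Adapted coordinates]\label{lem:adapted}
For every frame $x$ there is $\gamma\in G$ with
\[
 \gamma x=o,\qquad \gamma E_3=ee^T,\qquad e=(\sqrt{r_1},\sqrt{r_2},\sqrt{r_3})^T.
\]
\end{lemma}
\begin{proof}
Choose $\gamma$ with $\gamma x=o$. The idempotent $q=\gamma E_3$ has $q_{aa}=\ip{E_3}{p_a}=r_a$. One of these numbers is positive, say $q_{33}$. By (F2) we may change $\gamma$ so that $q_{13}$ and $q_{23}$ are real and nonnegative. The $(1,2)$ entry of $q^2=q$ reads $q_{33}q_{12}=q_{13}q_{32}$. So $q$ is a real rank-one projection with nonnegative entries.
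\end{proof}

\subsection{The flat-plane criterion}
The coverings $W_d\to X_d\to Y_d$ are local isometries, so all curvature computations may be done on $W_d$. Call a two-plane $\sigma\subset\gfr$ \emph{admissible} at $x=uK$ if $\sigma\perp\Ad_u\kfr$ and each of $\sigma,P_1\sigma,\ldots,P_m\sigma$ is abelian. Orthogonality in $\gfr$ always refers to $Q$.

\begin{proposition}\label{prop:criterion}
The metric $g$ given by \eqref{eq:metric} has nonnegative curvature, and its flat planes at $x$ correspond bijectively to the admissible planes at $x$. In particular, $\ZZ(g)$ is independent of the $s_j$ and can only shrink when the chain is extended.
\end{proposition}
\begin{proof}
Give $G\times L_1\times\cdots\times L_m$ the bi-invariant metric $Q\oplus s_1^{-1}Q\oplus\cdots\oplus s_m^{-1}Q$, and map it to $G$ by $\pi(u,b_1,\ldots,b_m)=b_m\cdots b_1u$. For $h_j\in L_j$, the isometries
\[
 (u,b_1,\ldots,b_m)\longmapsto(h_1u,\ h_2b_1h_1^{-1},\ \ldots,\ h_mb_{m-1}h_{m-1}^{-1},\ b_mh_m^{-1})
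\]
preserve $\pi$, and every point can be moved by one of them to the form $(u,1,\ldots,1)$. There, in right trivialization, $d\pi$ adds the components. The covector $Q(V,\cdot)$ thus pulls back to the dual of
\begin{equation}\label{eq:lift}
 (V,s_1P_1V,\ldots,s_mP_mV),
\end{equation}
whose squared length is $Q(V,\Phi^{-1}V)$. Hence $\pi$ is a Riemannian submersion onto the metric $Q(\Phi\,\cdot,\cdot)$. Its composite with $G\to W_d$ has as horizontal vectors those \eqref{eq:lift} with $V\perp\Ad_u\kfr$.

A bi-invariant metric is nonnegatively curved, and its flat planes are the abelian ones. So the horizontal flat planes correspond to the admissible planes. By O'Neill's formula~\cite{ONeill}, $g$ is nonnegatively curved and its flat planes have flat horizontal lifts. Conversely, under a Riemannian submersion from a compact Lie group with a bi-invariant metric, horizontal flat planes project to flat planes \cite[Theorem 1.1]{Tapp}.
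\end{proof}

\subsection{Rank-one pairs}
\begin{lemma}\label{lem:rankone}
Let $(\mathfrak a,\mathfrak b)$ be $(\gfr,\lfr)$, or $(\lfr,\kfr)$, or $(\kfr,\mathfrak n)$ with $d=8$. An abelian two-plane $\tau\subset\mathfrak a$ has abelian projection to $\mathfrak b$ if and only if $\tau\cap\mathfrak b\ne0$.
\end{lemma}
\begin{proof}
These are the symmetric pairs of $\F P^2$, $S^d$, and $S^7$. Write $\mathfrak a=\mathfrak b\oplus\mathfrak p$ orthogonally, and let $U,V$ span $\tau$. The $\mathfrak b$-component of $[U,V]=0$ is $[U_{\mathfrak b},V_{\mathfrak b}]+[U_{\mathfrak p},V_{\mathfrak p}]=0$. Since the symmetric space is positively curved, the second bracket vanishes exactly when $U_{\mathfrak p},V_{\mathfrak p}$ are linearly dependent.
\end{proof}

\section{Topology of the quotients}\label{sec:topology}
We use the Lefschetz argument that is classical for the Weyl group action on a full flag manifold; compare \cite{Reeder}.

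\begin{proposition}\label{prop:topology}
The statements of Theorem~\ref{thm:A} on fundamental groups, orientation, and cohomology hold, and neither $X_d$ nor $Y_d$ admits positive curvature.
\end{proposition}
\begin{proof}
As $G$ is simply connected and $K$ is connected, $W_d$ is simply connected. This gives the fundamental groups. The Serre spectral sequence of $S^d\to W_d\to\F P^2$ lives in even degrees, so $H^*(W_d;\Qrat)$ has dimension six and lies in degrees $0,d,2d,3d$. By the Lefschetz theorem, a map without fixed points has trace zero on it. For a finite group $\Gamma$ acting freely, transfer~\cite[Section 3.G]{Hatcher} and averaging of traces give
\begin{equation}\label{eq:lefschetz}
 \dim H^*(W_d/\Gamma;\Qrat)=\dim H^*(W_d;\Qrat)^\Gamma=6/|\Gamma|.
\end{equation}
So $Y_d$ is rationally acyclic, and in particular nonorientable. Its orientation cover is $X_d$, because $C_3$ is the only subgroup of index two in $S_3$. By \eqref{eq:lefschetz}, the orientable manifold $X_d$ is a rational homology sphere. A closed orientable manifold of even dimension and positive curvature is simply connected~\cite{Synge}. This excludes positive curvature on $X_d$, and hence on $Y_d$.
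\end{proof}

\begin{remark}
Equation \eqref{eq:lefschetz} also contains the bounds of \cite{GaoLiu} on free quotients: $|\Gamma|$ divides six, and it divides three when $W_d/\Gamma$ is orientable, since Poincar\'e duality then makes the left side even.
\end{remark}

\section{Normal flats of the one-step metric}\label{sec:onestep}
In this section $d=2,4,8$ is arbitrary, and $P_L$ denotes the projection onto $\lfr$.

\subsection{Reduction to complex matrices}
\begin{lemma}\label{lem:complex}
Let $e\in\R^3$ be a unit vector with $e_a\ge0$ and $\sum e_a^4\notin\{\frac13,\frac12\}$. Let $U,V\in\kfr^\perp$ be independent commuting elements, and suppose that $U$ annihilates $ee^T$. Then $U$ and $V$ have their entries in one complex subfield $\C$, and $U$ is a real multiple of $i(I-3ww^*)$, where
\begin{equation}\label{eq:w}
 w\in\C^3,\qquad |w_1|^2=|w_2|^2=|w_3|^2=\tfrac13,\qquad e_1w_1+e_2w_2+e_3w_3=0 .
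\end{equation}
\end{lemma}
\begin{proof}
Throughout, $\{a,b,c\}=\{1,2,3\}$.

\emph{Step 1: $U$ is complex.} Applying $Uee^T=ee^TU$ to $e$ gives $Ue=e\,(e^TUe)$. The entrywise imaginary part $S$ of $U$ is symmetric with zero diagonal, and $Se=e\lambda$ for some $\lambda\in\F$. Thus
\begin{equation}\label{eq:rows}
 e_bS_{ab}+e_cS_{ac}=e_a\lambda .
\end{equation}
Combining the equations for $a,b,c$ with coefficients $e_a,e_b,-e_c$ yields
\[
 2e_ae_bS_{ab}=(e_a^2+e_b^2-e_c^2)\lambda .
\]
If no $e_a$ vanishes, all entries of $S$ lie in $\R\lambda$. If, say, $e_3=0$, then $e_1\ne e_2$ because $\sum e_a^4\ne\frac12$. In that case \eqref{eq:rows} gives $S_{12}=0$ and $e_1S_{13}+e_2S_{23}=0$. Either way the entries of $S$ lie on one real line, so those of $U$ lie in a complex subfield $\C$.

\emph{Step 2: $U$ and $V$ commute as matrices.} Let $Z=UV-VU$, and evaluate the vanishing Lie bracket of $U$ and $V$ on $A\in\Herm_3(\C)$. Every triple product that occurs has two factors in $\C$, so the result is $ZA-AZ=0$. Real matrices $A$ force $Z=zI$, and a nonreal one forces $zi=iz$, that is, $z\in\C$. Choose a $\C$-basis $y_\alpha$ of $\C^\perp$ and write
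\[
 V=V'+\sum\nolimits_\alpha B_\alpha y_\alpha ,
\]
with $V'\in\su(3)$ and each $B_\alpha$ complex symmetric, all with zero diagonal. The complex part of $Z=zI$ is $UV'-V'U=zI$, so $z=0$ by taking traces. The other parts are
\begin{equation}\label{eq:sylvester}
 UB_\alpha=B_\alpha\bar U .
\end{equation}

\emph{Step 3: $U^2$ has constant diagonal.} Suppose first that $V=V'$. Then $iI,U,V$ span a maximal abelian subalgebra of $\mathfrak u(3)$, all of whose elements have constant diagonal. It contains $iU^2$, which commutes with it.

Otherwise some $B=B_\alpha$ is nonzero. Since $\bar U=-U^T$, the $(a,b)$ and $(c,c)$ entries of \eqref{eq:sylvester} are
\[
 U_{bc}B_{ac}+U_{ac}B_{bc}=0,\qquad \bar U_{ac}B_{ac}+\bar U_{bc}B_{bc}=0 .
\]
If column $c$ of $B$ is nonzero, the determinant $|U_{bc}|^2-|U_{ac}|^2$ of this system vanishes. A nonzero symmetric matrix with zero diagonal has at least two nonzero columns. Hence $|U_{12}|=|U_{13}|=|U_{23}|$, and $(U^2)_{cc}=-|U_{ac}|^2-|U_{bc}|^2$ does not depend on $c$.

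\emph{Step 4: $U$ has a double eigenvalue.} The spectral projections of $U$ are linear combinations of $I,U,U^2$, so they have constant diagonal. The projection $ee^T$ does not, since $\sum e_a^4\ne\frac13$. Therefore the eigenvalue of $U$ on $e$ is not simple. As $U$ is traceless and nonzero, after rescaling we have $U=i(I-3ww^*)$ for a unit vector $w\perp e$. The zero diagonal of $U$ gives \eqref{eq:w}. Finally, the spectra $\{i,-2i\}$ of $U$ and $\{-i,2i\}$ of $\bar U$ are disjoint. So \eqref{eq:sylvester} forces every $B_\alpha=0$, and $V$ is complex.
\end{proof}

\subsection{The one-step zero locus}
Fix a frame $x$, with $\gamma$ and $e$ as in Lemma~\ref{lem:adapted}, so that $\Psi(x)=\sum e_a^4$. A solution of \eqref{eq:w} describes a triangle in $\C$, possibly degenerate, with side vectors $\sqrt3\,e_aw_a$ of lengths $e_1,e_2,e_3$. Heron's identity
\[
 (e_1+e_2+e_3)(-e_1+e_2+e_3)(e_1-e_2+e_3)(e_1+e_2-e_3)=1-2\Psi(x)
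\]
shows that such a triangle exists exactly when $\Psi(x)\le\frac12$, and is degenerate exactly when $\Psi(x)=\frac12$. Given a solution $w$, we can choose $h$ and define $l$ by
\begin{equation}\label{eq:l}
 h\in\SU(3),\qquad h\,ww^*h^*=E_1,\qquad h\,ee^Th^*=E_3,\qquad l=h\gamma .
\end{equation}
Then $l$ fixes $E_3$, so $l\in L$.

\begin{proposition}[Normal form]\label{prop:normalform}
Let $\sigma$ be admissible at $x=(p_1,p_2,p_3)$ for the one-step metric, with $\Psi(x)\notin\{\frac13,\frac12\}$. Then $\Psi(x)<\frac12$, and there are a complex subfield $\C$ and an element $l\in L$ such that
\begin{equation}\label{eq:normalform}
 lp_\nu\in\Herm_3(\C),\qquad (lp_\nu)_{11}=\tfrac13\quad(\nu=1,2,3),\qquad \Ad_lP_L\sigma=\tfr .
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:rankone}, a nonzero element of $\sigma$ annihilates $E_3$. So Lemma~\ref{lem:complex} applies to a basis of $\Ad_\gamma\sigma\subset\kfr^\perp$ and provides $\C$ and $w$. Hence $\Psi(x)<\frac12$ and the triangle is nondegenerate; in particular all $e_a>0$. Take $l$ from \eqref{eq:l}. Then $lp_\nu=hE_\nu h^*$ is complex, with $(1,1)$ entry $|w_\nu|^2=\frac13$.

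The abelian plane $\Ad_l\sigma\subset\su(3)$ contains $i(I-3E_1)$, so it lies in $\tfr\oplus\mfr_{23}$. Thus $\Ad_lP_L\sigma=P_L\Ad_l\sigma$ is contained in $\tfr$, with equality unless $\Ad_l\sigma\cap\mfr_{23}\ne0$. In the latter case $\Ad_\gamma\sigma$ contains a matrix $ve^T-ev^*$, with $0\ne v\in\C^3$ orthogonal to $e$ and $w$. Its diagonal vanishes, so $v$ is real. Then $w$ is a complex multiple of the real vector $e\times v$, and the triangle is degenerate. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:existence}
If $\Psi(x)\le\frac12$, the one-step metric has an admissible plane at $x$. If $\Psi(x)=\frac12$, so does the metric of every chain beginning with $L$.
\end{proposition}
\begin{proof}
Fix a complex subfield and a solution $w$ of \eqref{eq:w}, chosen real if $\Psi(x)=\frac12$. With $D=\diag(w_1,w_2,w_3)$, put
\[
 U=i(I-3ww^*),\qquad V=D\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}D^* .
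\]
Both lie in $\kfr^\perp$. Since $Vw=0$ and $Uw\neq0$, they commute and are independent. Since $Ue=ie$, the element $U$ annihilates $ee^T$. By Lemma~\ref{lem:rankone}, $\sigma=\Ad_\gamma^{-1}\Span\{U,V\}$ is admissible for the one-step metric.

If $w$ is real, then $V$ is a real skew matrix with kernel $\R w$, so $V=ve^T-ev^T$ with $v\perp e,w$. In the notation \eqref{eq:l}, $\Ad_hV$ is then a nonzero element of $\Ad_l\sigma\cap\mfr_{23}$. So $P_L\sigma$ is a line, and all its further projections are abelian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(i)}]
Propositions~\ref{prop:criterion}, \ref{prop:normalform}, and~\ref{prop:existence} identify the locus as $\{\Psi\le\frac12\}$. We have $\Psi(o)=1$, while $\Psi=\frac13$ at the \emph{Fourier frame}
\begin{equation}\label{eq:fourier}
 \varphi=(p_1,p_2,p_3),\qquad (p_\nu)_{ab}=\tfrac13\,\omega^{\nu(a-b)},\qquad\omega=\exp(2\pi i/3).
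\end{equation}
So the locus is proper and has nonempty interior.
\end{proof}

\section{Almost positivity on the quaternionic and exceptional quotients}\label{sec:almost}
Now let $d=4$ or $8$, and let $g$ be the metric of a chain beginning with \eqref{eq:chain}. Write $P_K$ for the projection onto $\kfr$. When $d=8$ we may assume $\xi_{12}=1$. Indeed, by (F2) this can be arranged by rescaling $\xi$ and conjugating the chain by an element of $K$. Left translation by that element is an isometry between the two metrics and preserves $\Psi$.

\subsection{A polynomial vanishing on the zero locus}
For a frame $x=(p_1,p_2,p_3)$, put $c_\nu=(p_\nu)_{12}$ and $\rho_\nu=\frac12r_\nu-\frac16$. Define
\[
 f_1=\det\bigl((p_\nu)_{aa}\bigr)_{a,\nu},\qquad
 f_2=\det\begin{pmatrix}|c_1|^2&\ip{c_1}{c_2}&\rho_1\\ \ip{c_1}{c_2}&|c_2|^2&\rho_2\\ \rho_1&\rho_2&1\end{pmatrix},\qquad
 f_3=\Real c_1 .
\]
For $a<b$, let $f_{ab}$ be the Gram determinant of the three vectors $1,(p_1)_{ab},(p_2)_{ab}$ in the real inner product space $\F$. Set $f=f_1f_2f_3f_{12}f_{13}f_{23}$.

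\begin{theorem}\label{thm:polynomial}
The polynomial $(\Psi-\frac12)f$ vanishes on $\ZZ(g)\subset W_d$.
\end{theorem}
\begin{proof}
Suppose that $\sigma$ is admissible at a frame $x$ with $\Psi(x)\ne\frac12$ and $f(x)\ne0$. The rows of the matrix defining $f_1$ have sum $(1,1,1)$, and the last row is $r=(r_1,r_2,r_3)$. So $r\ne(\frac13,\frac13,\frac13)$, which means $\Psi(x)\ne\frac13$. Take $\C$ and $l$ from Proposition~\ref{prop:normalform}.

\emph{Step 1: an element of $K$ makes the frame complex.} By Lemma~\ref{lem:rankone} for $(\lfr,\kfr)$, a nonzero element of the plane $P_L\sigma$ annihilates $E_1$. So a nonzero element of $\tfr$ annihilates $q=lE_1$. This idempotent is orthogonal to $E_3$, hence supported in the upper $2\times2$ block. If $q_{12}\in\C^\perp$, then \eqref{eq:normalform} gives
\[
 (p_\nu)_{11}=\ip q{lp_\nu}=\tfrac13q_{11}+(\tfrac23-r_\nu)q_{22}.
\]
All three rows in $f_1$ then lie in the span of $(1,1,1)$ and $r$, contrary to $f_1(x)\ne0$. By \eqref{eq:dichotomy}, $q$ is therefore complex. Choose $u$ in the upper block $\SU(2)\subset\SU(3)$ with $uqu^*=E_1$. Then
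\[
 k=ul\in K,\qquad kp_\nu\in\Herm_3(\C)\quad(\nu=1,2,3).
\]
Each orthogonal map $k_{ab}$ sends $(p_1)_{ab}$ and $(p_2)_{ab}$ into the two-plane $\C$. Since $f_{ab}(x)\ne0$ and $f_3(x)\ne0$, it follows that
\begin{equation}\label{eq:generic}
 k_{ab}(1)\notin\C\quad(a<b),\qquad k_{12}(1)\notin\C^\perp .
\end{equation}

\emph{Step 2: $\Ad_kP_K\sigma=\tfr$.} We have $\Ad_kP_K\sigma=P_K\Ad_u\tfr$, and on $\su(3)$ the map $P_K$ takes the diagonal part. The plane $\Ad_u\tfr$ is spanned by $i(I-3E_3)$ and $i(I-3q')$, where $q'=uE_1u^*$. Their diagonal parts are independent unless $q'_{11}=q'_{22}=\frac12$. In that case $\zeta=2q'_{12}\in\C$ is a unit vector, and
\[
 \tfrac13=\ip{E_1}{lp_\nu}=\ip{q'}{kp_\nu}=\tfrac12(1-r_\nu)+\ip{\zeta}{k_{12}(c_\nu)} .
\]
This says $\ip\zeta{k_{12}(c_\nu)}=\rho_\nu$. So $f_2(x)$ is the Gram determinant of the three vectors $k_{12}(c_1),k_{12}(c_2),\zeta$ in the two-plane $\C$, contrary to $f_2(x)\ne0$.

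\emph{Step 3: the subgroup $N$.} Let $d=8$. By Lemma~\ref{lem:rankone} for $(\kfr,\mathfrak n)$, a nonzero element of the plane $P_K\sigma$ annihilates $\xi$. So a nonzero element of $\tfr$ annihilates $k\xi$, whose $(1,2)$ entry is $k_{12}(1)$. Now \eqref{eq:dichotomy} contradicts \eqref{eq:generic}.

Let $d=4$, and write $k=\diag(k_1,k_2,k_3)$ and $n_a=\bar k_aik_a$. By Step 2, $P_K\sigma$ consists of the matrices $\diag(\lambda_1n_1,\lambda_2n_2,\lambda_3n_3)$ with $\sum\lambda_a=0$. Projection to $\mathfrak n\cong\mathfrak{sp}(1)$ averages the diagonal entries, so $n_1-n_2$ and $n_2-n_3$ commute. Commuting imaginary quaternions are parallel, so $n_1,n_2,n_3$ are collinear points of the unit sphere. Hence $n_a=n_b$ for some $a<b$. Then $k_{ab}(1)=k_a\bar k_b$ commutes with $i$, again contradicting \eqref{eq:generic}.
\end{proof}

\subsection{The Hausdorff dimension of the zero locus}
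\begin{lemma}\label{lem:nonzero}
The function $(\Psi-\frac12)f$ is not identically zero on $W_d$.
\end{lemma}
\begin{proof}
The factors are real analytic and $W_d$ is connected, so we may test them one at a time. At $o$ we have $\Psi=f_1=1$. At the Fourier frame \eqref{eq:fourier}, the entries $(p_1)_{ab}$ and $(p_2)_{ab}$ are $\omega/3$ and $\bar\omega/3$ in some order, and so form a real basis of $\C$. Also $\rho_1=\rho_2=0$ there. Hence $f_2(\varphi)\ne0$ and $f_3(\varphi)=-\frac16$. Since $d>2$, by (F2) there is $k\in K$ with $k_{ab}^{-1}(1)\in\C^\perp$, and then $f_{ab}(k\varphi)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(ii)}]
The two inclusions follow from part (i) and Propositions~\ref{prop:criterion} and~\ref{prop:existence}. Independence of the strengths is part of Proposition~\ref{prop:criterion}.

By Lemma~\ref{lem:nonzero}, the analytic function $F=(\Psi-\frac12)f$ vanishes to finite order at each of its zeros. In a chart, its zeros are therefore covered by the countably many smooth hypersurfaces $\{\partial^\beta F=0,\ d(\partial^\beta F)\ne0\}$. By Theorem~\ref{thm:polynomial}, $\dim_{\mathrm H}\ZZ(g)\le3d-1$, and so $\Vol\ZZ(g)=0$.

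For the lower bound, take a chart diffeomorphic to $\R^{3d}$ that contains both $o$ and $\varphi$. Every small translate of the segment joining them meets $\{\Psi=\frac12\}$, by the intermediate value theorem. Projection along the segment thus maps this level set onto a set containing a $(3d-1)$-ball, and so $\dim_{\mathrm H}\{\Psi=\frac12\}\ge3d-1$. All these conclusions pass to $X_d$ and $Y_d$ through the finite Riemannian coverings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The one-step metrics are quasipositively curved by Theorem~\ref{thm:B}(i). For $d=4,8$, the chain \eqref{eq:chain} gives a metric whose zero-point locus is closed and of volume zero, hence nowhere dense. The remaining statements are Proposition~\ref{prop:topology}.
\end{proof}

\section{Further questions}
The argument does not decide whether $X_2$ or $Y_2$ admits almost positive curvature. For $\F=\C$ the determinants $f_{ab}$ vanish identically, in keeping with the result of \cite{GaoLiu} that no nested deformation succeeds in dimension six. For $d=4,8$, Theorem~\ref{thm:polynomial} is only an inclusion, and we have not determined which factors of $f$ contribute hypersurfaces to $\ZZ(g)$.

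\end{document}
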